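\documentclass[amsmath,amssymb,prd,twocolumn,nofootinbib]{revtex4}

\begin{document}

\title{Comment on the Eddington--Robertson parameters of scalar-tensor-vector gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the parameter $\gamma$ of scalar-tensor-vector gravity exactly for static sources, and the post-Newtonian Lagrangian for any strength $\alpha$ and range of the vector force. The scalar coupling can hide this force from both light and the perihelion advance, but it cannot then hide it from the Nordtvedt effect. Published measurements give $\alpha\lesssim3\times10^{-4}$ for every coupling function $\theta(G)$. We also prove that, without self-interaction potentials, the running of all three scalar fields is bounded by the lensing potential.
\end{abstract}

\maketitle

In \cite{MT2009}, Moffat and Toth argue that the vector field of scalar-tensor-vector gravity (STVG, \cite{Moffat2006,MT2007}) alters the value $\gamma=(\theta+2)/(\theta+4)$ found by Deng et al.\ \cite{Deng2009}. They recover this value where matter dominates the local density, and find $1/(2\theta+5)$ where the vector field does. As the two densities are similar in the solar wind, they suggest that the measured $\gamma$ is incompatible with any constant $\theta$. Deng et al.\ stood by their conclusions \cite{Reply}.

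Later work covers parts of the problem. Nguyen and Chauvineau \cite{NC2024} found the exact $\gamma$ of a spherical Brans--Dicke star, without a vector field. Juli\'e \cite{Julie} and Khalil et al.\ \cite{Khalil} derived the post-Newtonian two-body Lagrangian with a scalar and a massless vector. Liodis et al.\ \cite{Liodis} treated a test particle in STVG with a massless vector and frozen scalars. These works do not determine whether the scalars of STVG can conceal its vector force.

We show that they cannot. We first replace the two limits of \cite{MT2009} with an exact formula, Eq.~(\ref{gamma}), and bound the running of the scalars, Eq.~(\ref{running}). We then restore the post-Newtonian vector terms omitted in \cite{Deng2009}. This leads to our main result, Eq.~(\ref{rule}), which expresses the strength of the vector force through three observables with no reference to $\theta(G)$.

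Our starting point is the action of \cite{Deng2009}, with the potentials and the cosmological constant dropped as they are there. We set $c=1$, use the signature $(-,+,+,+)$, and write $\mu$ for the inverse range $mk$:
\begin{align}
S={}&\int\!\sqrt{-g}\,d^4x\,\Big\{\frac{1}{16\pi G}\Big[R-\frac{\theta(G)}{2}(\partial\ln G)^2\nonumber\\
&+\frac n2(\partial\ln\mu)^2-\frac n2(\partial\omega)^2\Big]\nonumber\\
&-\frac\omega4B_{\nu\lambda}B^{\nu\lambda}-\frac\omega2\mu^2\phi_\nu\phi^\nu\Big\}+S_M[g,\phi].\label{action}
\end{align}
Here $B_{\nu\lambda}=\partial_\nu\phi_\lambda-\partial_\lambda\phi_\nu$ and $\theta(G)\ne-3$. The fields $G$, $\mu$, $\omega$ are positive, with asymptotic values $G_0$, $\mu_0$, $\omega_0$. The constant $n>0$ is 1 in \cite{Deng2009}, while \cite{MT2007} has $n=-\theta=16\pi$.

We pass to the Einstein frame \cite{DEF} by defining
\begin{equation}
\chi=\frac12\ln\frac{G}{G_0},\quad g^*_{\nu\lambda}=e^{-2\chi}g_{\nu\lambda},\quad s=\frac{1}{\theta+3}.
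\end{equation}
In terms of $g^*$, the prefactor in (\ref{action}) becomes $1/16\pi G_0$, the first two terms in the bracket become $R^*-2(\partial\chi)^2/s$, and the vector mass term gains a factor $e^{2\chi}$. The other field terms keep their form.

Consider a smooth static solution on $\mathbb{R}^3$, without horizons and with $\phi_i=0$. No spatial symmetry is assumed, and the fields need not be weak. We write
\begin{equation}
ds_*^2=-e^{-2U}dt^2+e^{2U}h_{ij}dx^idx^j.
\end{equation}
Light moves in the geometry $h_{ij}$ with refractive index $e^{2U}$, so $U$ is the lensing potential.

Let $\rho\ge0$ and $p\ge0$ be the density and mean pressure of matter, both of compact support. The vector field has energy density $e_B+e_\mu$, where
\begin{equation}
e_B=-\frac\omega4B_{\nu\lambda}B^{\nu\lambda}\ge0,\quad e_\mu=-\frac\omega2\mu^2\phi_\nu\phi^\nu\ge0,
\end{equation}
and its principal pressures sum to $e_B+3e_\mu$. From now on we absorb the factor $\sqrt{-g}/\sqrt h$ into $\rho$, $p$, $e_B$ and $e_\mu$. The total energy density plus or minus the sum of the pressures is
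\begin{align}
\sigma_+&=\rho+3p+2e_B+4e_\mu,\nonumber\\
\sigma_-&=\rho-3p-2e_\mu,\qquad |\sigma_-|\le\sigma_+.\label{sigma}
\end{align}

Let $\Delta$ be the Laplacian of $h_{ij}$, and let $\psi=\int_0^\chi|s|^{-1/2}d\chi$. On static functions $\sqrt{-g^*}\,\Box^*=\sqrt h\,\Delta$. Also $R^*_{00}=-e^{-4U}\Delta U$, and static scalars contribute nothing to the source of $R^*_{00}$. The $00$ equation and the three scalar equations therefore read, exactly,
\begin{align}
\Delta U&=-4\pi G_0\sigma_+,\label{eU}\\
\Delta\psi&=4\pi G_0\,{\rm sgn}(s)|s|^{1/2}\sigma_-,\label{epsi}\\
n\,\Delta\ln\mu&=32\pi G_0e_\mu,\label{emu}\\
n\,\omega\Delta\omega&=-16\pi G_0(e_B+e_\mu).\label{eom}
\end{align}

To define $\gamma$, we impose the usual asymptotic conditions. The field $\phi_0$ decays exponentially, $U$ and the scalar perturbations behave as ${\rm const}/r+{\cal O}(r^{-2})$, and $h_{ij}=(1+C/r)\delta_{ij}+{\cal O}(r^{-2})$, with expansions that may be differentiated twice. The field equations make $R^*_{ij}$ and $\Delta U$ at most of order $r^{-4}$, so that
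\begin{equation}
R_{ij}[h]=R^*_{ij}+2\partial_iU\partial_jU+h_{ij}\Delta U={\cal O}(r^{-4}).
\end{equation}
Direct evaluation gives $R_{ij}[h]=-\frac12C\partial_i\partial_jr^{-1}+{\cal O}(r^{-4})$. Hence $C=0$, and $\gamma$ is the limit of $(U+\chi)/(U-\chi)$.

For constant $\theta$, Gauss's theorem applied to (\ref{eU}) and (\ref{epsi}) gives $rU\to G_0M_+$ and $r\chi\to-sG_0M_-$, where $M_\pm=\int\sigma_\pm\sqrt h\,d^3x$. Let $E$, $P$, $E_B$, $E_\mu$ be the corresponding integrals of $\rho$, $3p$, $e_B$, $e_\mu$. For any source with nonzero active mass $M_++sM_-$, we obtain
\begin{widetext}
\begin{equation}
\gamma=\frac{M_+-sM_-}{M_++sM_-}
=\frac{(\theta+2)E+(\theta+4)P+2(\theta+3)E_B+2(2\theta+7)E_\mu}
{(\theta+4)E+(\theta+2)P+2(\theta+3)E_B+2(2\theta+5)E_\mu}.\label{gamma}
\end{equation}
\end{widetext}
For $E_B=E_\mu=0$ this is the formula of \cite{NC2024}.

Only integrals over the whole system appear in (\ref{gamma}). The vector energy is thus to be compared with the mass of the Sun, and the local density of the solar wind plays no special role. If $E_\mu$ dominated, the limit would be $(2\theta+7)/(2\theta+5)$. Moreover, (\ref{sigma}) implies
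\begin{equation}
|\theta+3|\,|1-\gamma|\le|1+\gamma|,
\end{equation}
so that when $|\theta+2|>1$, no such source has $\gamma=1/(2\theta+5)$.\footnote{The discrepancy comes from the ansatz $H_{ij}=V\delta_{ij}$ of \cite{MT2009}. In the notation used there, the gauge condition then requires $V-N-2G^{(2)}=0$, whereas Eqs.~(20a), (A22) and (A24) give $\Box(V-N-2G^{(2)})=16\pi G\omega m^2k^2\phi_0^2$.}

The same equations limit the running of the scalars, now for arbitrary $\theta(G)$. Let $\bar s$ be the supremum of $|s|$ on the solution. By (\ref{sigma})--(\ref{eom}) and the inequality $\Delta\omega^2\ge2\omega\Delta\omega$, each of the functions
\begin{gather*}
\bar s^{1/2}U\pm\psi,\qquad-\ln\frac{\mu}{\mu_0},\qquad\frac{2U}{n}+\ln\frac{\mu}{\mu_0},\\
\omega-\omega_0,\qquad\frac{4U}{n}-\omega^2+\omega_0^2
\end{gather*}
has a nonpositive Laplacian. Each vanishes at infinity, and is therefore nonnegative by the maximum principle. Since $|\chi|\le\bar s^{1/2}|\psi|$, we have at every point
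\begin{gather}
\Big|\ln\frac{G}{G_0}\Big|\le2\bar sU,\qquad e^{-2U/n}\le\frac{\mu}{\mu_0}\le1,\nonumber\\
0\le\omega^2-\omega_0^2\le\frac{4U}{n}.\label{running}
\end{gather}

Equation (\ref{gamma}) describes the metric far from the source. It is not yet the measured $\gamma$, because the solar mass is inferred from planets that also feel the vector force. To find their motion, we take
\begin{equation}
S_M=\sum_am_a\int(-d\tau_a+\kappa\phi_\nu dx_a^\nu)
\end{equation}
with constant $\kappa$. Sums over particles stand for integrals over a smooth distribution, so no regularization is needed. Light carries no charge and follows null geodesics, as in \cite{Liodis}.

In the post-Newtonian expansion, $s$, $s_1=G\,ds/dG$ and $\mu$ denote background values. We define
\begin{gather}
w=\frac{\kappa^2}{4\pi\omega_0G_0},\qquad\kappa\phi_\nu=w(-W,\mathbf W),\\
ds_*^2=-e^{-2U}(dt+4\mathbf U\cdot d\mathbf x)^2+e^{2U}d\mathbf x^2.
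\end{gather}
The fields $U$, $\chi$, $W$ are of order $v^2$, and $\mathbf U$, $\mathbf W$ are of order $v^3$. Perturbations of $h_{ij}$, $\mu$ and $\omega$ are of order $v^4$ and first affect the second post-Newtonian Lagrangian. We do not assume that $s$ or $w$ is small.

In these variables and in harmonic gauge, the Einstein--Hilbert term is quadratic at first post-Newtonian order \cite{KS}. The Lagrangian density of the fields is given by
\begin{align}
8\pi G_0{\cal L}={}&\dot U^2-(\nabla U)^2+4\partial_iU_j\partial_iU_j\nonumber\\
&+s^{-1}[\dot\chi^2-(\nabla\chi)^2]+2s_1s^{-2}\chi(\nabla\chi)^2\nonumber\\
&+w[(\nabla W+\dot{\mathbf W})^2-(\nabla\times\mathbf W)^2]\nonumber\\
&+w\mu^2(W^2-\mathbf W^2)\nonumber\\
&+2w[U(\nabla W)^2+(\chi+2U)\mu^2W^2],
\end{align}
and the particles contribute
\begin{align}
L_M=\sum_am_a\Big[&\tfrac12v^2+\tfrac18v^4+U(1+\tfrac32v^2)-4\mathbf U\cdot\mathbf v\nonumber\\
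&-\chi(1-\tfrac12v^2)-w(W-\mathbf W\cdot\mathbf v)\nonumber\\
&-\tfrac12(U-\chi)^2\Big]_a.
\end{align}

We eliminate the fields by Fokker's method \cite{DEF}, beginning with the linear theory. The current is conserved, so the longitudinal part of the Proca propagator drops out. The kernel of $4\pi(\mu^2-\nabla^2+\partial_t^2)^{-1}$ is $y+(\partial y/\partial\mu^2)\partial_t^2+\dots$, with $y=e^{-\mu r}/r$. As the total charge is constant, we may replace $\partial y/\partial\mu^2$ by $f/2$, where $f=(1-e^{-\mu r})/\mu$. For the massless fields, $y\to1/r$ and $f\to r$. After an integration by parts in time, the interaction is $\frac12G_0\sum_{a,b}m_am_bK_{ab}$, where $\mathbf r=\mathbf x_a-\mathbf x_b$ and
\begin{align}
K_{ab}={}&\frac{1+s}{r}-wy+\frac{3-s}{2r}(v_a^2+v_b^2)\nonumber\\
&-\Big(\frac4r-wy\Big)\mathbf v_a\cdot\mathbf v_b\nonumber\\
&+\frac12v_a^iv_b^j\partial_i\partial_j[(1+s)r-wf].
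\end{align}

Because the action is stationary, the nonlinear terms can be evaluated on the Newtonian solution,
\begin{equation}
U=G_0\sum_b\frac{m_b}{r_b},\quad\chi=-sU,\quad W=G_0\sum_bm_by(r_b),
\end{equation}
where $r_b=|\mathbf x-\mathbf x_b|$. We insert $(\nabla W)^2=\frac12\nabla^2W^2-W\nabla^2W$, integrate by parts, and use the equations for $U$ and $W$ to find
\begin{multline}
\int U[(\nabla W)^2+\mu^2W^2]\,d^3x\\
=4\pi G_0\sum_am_a\big(UW-\tfrac12W^2\big)_a.\label{parts}
\end{multline}
The case $\mu=0$, $W=U$ of this identity turns the $\chi(\nabla\chi)^2$ term into $-\frac12ss_1\sum_am_aU_a^2$. Collecting all terms, we obtain the first post-Newtonian Lagrangian for any strength and range of the vector field:
\begin{align}
L={}&\sum_am_a\Big(\frac{v_a^2}{2}+\frac{v_a^4}{8}\Big)+\frac{G_0}{2}\sum_{a,b}m_am_bK_{ab}\nonumber\\
&-\frac12[(1+s)^2+ss_1-w]\sum_am_aU_a^2\nonumber\\
&-\frac w2\sum_am_a(U-W)_a^2\nonumber\\
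&+\frac{w(1-s)\mu^2}{4\pi G_0}\int UW^2d^3x.\label{L}
\end{align}

The Newtonian part of (\ref{L}) contains the familiar STVG potential $G_N(1+\alpha-\alpha e^{-\mu r})/r$, with
\begin{equation}
D=1+s-w,\qquad G_N=DG_0,\qquad\alpha=w/D.
\end{equation}
Attraction at short distances requires $D>0$, so $\alpha\ge0$.

In the solar system $\mu r\ll1$. As $\mu\to0$, the last two lines of (\ref{L}) vanish at least as fast as $\mu^2\ln\mu$, and the interaction terms become
\begin{align}
&\sum_{a,b}\frac{G_Nm_am_b}{2r}\Big[1+\frac{2\gamma_O+1}{2}(v_a^2+v_b^2)\nonumber\\
&\qquad-\frac{4\gamma_O+3}{2}\mathbf v_a\cdot\mathbf v_b-\frac12(\hat{\mathbf r}\cdot\mathbf v_a)(\hat{\mathbf r}\cdot\mathbf v_b)\Big]\nonumber\\
&-\frac{2\beta_O-1}{2}\sum_{a,b,c}\frac{G_N^2m_am_bm_c}{r_{ab}r_{ac}},\label{EIH}
\end{align}
where
\begin{equation}
\gamma_O=\frac{4-w}{2D}-1,\quad\beta_O=\frac12+\frac{(1+s)^2+ss_1-w}{2D^2}.\label{orb}
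\end{equation}
This is the standard PPN $N$-body Lagrangian \cite{Will}, so $\gamma_O$ and $\beta_O$ are the Eddington--Robertson parameters that govern orbits. For two bodies, (\ref{EIH}) agrees with Eq.~(3.1) of \cite{Khalil} at zero dilaton--vector coupling. That the two-body Lagrangian takes a scalar-tensor form was noticed in \cite{Julie}.

Light sees the refractive index $1+2U$, whereas the Newtonian potential is $DU$. Deflection and time delay therefore measure a different parameter:
\begin{equation}
\gamma_L=\frac2D-1=\gamma_O+\frac\alpha2.\label{light}
\end{equation}
The vector field thus does affect the observed $\gamma$, as \cite{MT2009} maintained, but it does so through the calibration of the solar mass. The conjecture that no constant $\theta$ fits the light propagation data is false. For every $\alpha>0$, the choice $s=w=\alpha$, that is,
\begin{equation}
\theta=\alpha^{-1}-3,\label{tune}
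\end{equation}
gives $\gamma_L=1$. Scalar attraction then offsets vector repulsion, a type of cancellation familiar from supergravity \cite{Scherk}.

Next, we turn to the perihelion advance. By (\ref{EIH}) it is $(2+2\gamma_O-\beta_O)/3$ times Einstein's value. For $s=s_1=0$ this factor is $1+5\alpha/6$, in agreement with Eq.~(35) of \cite{Liodis}. An observer who takes $\gamma$ from light propagation equates the factor with $(2+2\gamma_L-\beta_P)/3$, and infers
\begin{equation}
\beta_P=\beta_O+\alpha=1+\frac\alpha4(7-\gamma_L+2\alpha)+\frac{ss_1}{2D^2}.\label{betaP}
\end{equation}
For constant $\theta$ we have $s_1=0$, and (\ref{betaP}) exposes the vector force. A running $\theta$ evades this test too: (\ref{tune}) together with $s_1=-3-\alpha$ gives $\gamma_L=\beta_P=1$ for any $\alpha$.

The remaining freedom is removed by the Nordtvedt effect \cite{Nordtvedt}. Consider a body of mass $M$ and Newtonian binding energy $\Omega<0$, and write its charge as
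\begin{equation}
Q=\kappa(M-\zeta\Omega).
\end{equation}
For a bound swarm of our particles, $Q=\kappa\sum m_a$, and the virial theorem gives $\zeta=1/2$. One might instead postulate that all nongravitational energy carries charge ($\zeta=1$), or that the total mass does ($\zeta=0$). We allow any $0\le\zeta\le1$.

At rest in slowly varying external fields, the body has energy
\begin{equation}
{\cal E}=M(\chi)e^{\chi-U}+wWQ/\kappa.\label{energy}
\end{equation}
Its mass depends on $\chi$ through the local Newton constant $G_N=G(1+s)-\kappa^2/4\pi\omega$. The energy of an equilibrium is stationary under deformations, so only the explicit dependence $\Omega\propto G_N$ contributes:
\begin{equation}
\frac{dM}{d\chi}=\Omega\frac{d\ln G_N}{d\chi}=\frac{2(1+s+s_1)}{D}\,\Omega.
\end{equation}
With $\chi=-sU$ and $W=U$, the part of (\ref{energy}) linear in $U$ is $-(M+\eta\Omega)DU$, where the Nordtvedt parameter is
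\begin{equation}
\eta=\frac{2s(1+s+s_1)}{D^2}+\zeta\alpha.\label{eta}
\end{equation}
On the other hand, (\ref{orb}) gives
\begin{equation}
4\beta_O-\gamma_O-3=\frac{2s(1+s+s_1)}{D^2}+\frac\alpha2.\label{etaO}
\end{equation}
The two expressions agree for $\zeta=1/2$, as they must for a swarm governed by (\ref{EIH}). Subtracting (\ref{eta}) from (\ref{etaO}), and using (\ref{light}) and (\ref{betaP}), we arrive at
\begin{equation}
(4-\zeta)\,\alpha=4\beta_P-\gamma_L-3-\eta.\label{rule}
\end{equation}

The right-hand side contains only observables, and vanishes in massless scalar-tensor theories. Equation (\ref{rule}) holds to all orders in $\alpha$, and $\theta(G)$ has cancelled. The three observables can take their general relativistic values together only if $\alpha=0$.

Adding scalars does not change this. Let the particle masses (through a common factor) and $\omega$ depend on any number of massless scalars with a nondegenerate kinetic matrix. Each scalar perturbation is proportional to $U$ at leading order, and their exchange strengths add up to an effective $s$. For $\mu\to0$, (\ref{parts}) reduces every nonlinear term to a multiple of $\sum m_aU_a^2$, which only shifts $\beta_O$. Equations (\ref{EIH}) and (\ref{light}) survive, and they imply (\ref{rule}) for $\zeta=1/2$. By (\ref{energy}), another value of $\zeta$ adds $(\zeta-\frac12)\alpha$ to $\eta$, so (\ref{rule}) holds unchanged.

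We can now insert numbers. The published values are $\gamma_L-1=(2.1\pm2.3)\times10^{-5}$ from Cassini \cite{Bertotti}, $\beta_P-1=(-2.7\pm3.9)\times10^{-5}$ from Mercury \cite{Park}, and $\eta=(-0.2\pm1.1)\times10^{-4}$ from lunar ranging \cite{HM}. The limits
\begin{gather*}
|\gamma_L-1|\le7\times10^{-5},\qquad|\beta_P-1|\le1.1\times10^{-4},\\
|\eta|\le2.4\times10^{-4}
\end{gather*}
contain the $2\sigma$ intervals. Adding them linearly in (\ref{rule}), we get
\begin{equation}
\alpha\lesssim2.5\times10^{-4}\quad\text{for every }\theta(G).\label{bound}
\end{equation}
For constant $\theta$, (\ref{betaP}) gives $\alpha\lesssim8\times10^{-5}$. These limits rest on published fits, not on a new analysis of the data. The finite range adds a perihelion shift of about $\pi\alpha\mu^2r^2$ per orbit. For Mercury and $\mu^{-1}\ge0.1$~pc, which covers the ranges used in \cite{MT2007,MR2013}, this changes $\beta_P$ by less than $10^{-2}\alpha$.

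Clock comparisons are also known to limit vector forces \cite{Hughes}, since the metric redshift $U-\chi$ exceeds the Newtonian potential by the factor $1+\alpha$. That test fails if the internal energy of a clock carries charge, because level spacings then scale as $1-DU$ by (\ref{energy}). The bound (\ref{bound}) applies in either case.

In contrast with (\ref{bound}), galaxy rotation curves are fitted with $\alpha=8.89\pm0.34$ \cite{MR2013}. In \cite{MT2007}, the two regimes are reconciled by assigning different values of $G$ and $\mu$ to sources of different mass. The Sun and the Galaxy, however, belong to a single solution. In a static model of that solution, (\ref{running}) confines the local value $w=\kappa^2/4\pi\omega G$ to
\begin{equation}
\frac{e^{-2\bar sU}}{\sqrt{1+4U/n\omega_0^2}}\le\frac{w}{w_\infty}\le e^{2\bar sU}.
\end{equation}
Take $U\le10^{-5}$, as appropriate to a galaxy, $\bar s\le100$, and $n\omega_0^2\ge10^{-2}$ (the value in \cite{MT2007} is $\omega_0^2=1/12$). Then $w$ varies by less than one percent. Near the Sun $w=\alpha D\simeq\alpha$, while for $\theta>-3$ we have $\alpha/(1+\alpha)=w/(1+s)\le w$ everywhere. It follows that $\alpha\lesssim3\times10^{-4}$ throughout the model. The same holds for constant $\theta<-3$, since the limits above force $|s|\lesssim10^{-4}$.

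Under these conditions, the vector force that the solar system allows is more than four orders of magnitude weaker than the one used for galaxies. Our argument does not cover screening by self-interaction potentials, such as that proposed in \cite{Moffat2014}, which lies outside the field equations considered in \cite{MT2009,Deng2009}.

\begin{thebibliography}{99}
\bibitem{MT2009} J. W. Moffat and V. T. Toth, arXiv:0903.5291.
\bibitem{Moffat2006} J. W. Moffat, JCAP {\bf 03}, 004 (2006).
\bibitem{MT2007} J. W. Moffat and V. T. Toth, Class. Quantum Grav. {\bf 26}, 085002 (2009), arXiv:0712.1796.
\bibitem{Deng2009} X.-M. Deng, Y. Xie, and T.-Y. Huang, Phys. Rev. D {\bf 79}, 044014 (2009), arXiv:0901.3730.
\bibitem{Reply} X.-M. Deng, Y. Xie, and T.-Y. Huang, arXiv:0905.2226.
\bibitem{NC2024} H. K. Nguyen and B. Chauvineau, arXiv:2404.00094; B. Chauvineau and H. K. Nguyen, arXiv:2404.13887.
\bibitem{Julie} F.-L. Juli\'e, JCAP {\bf 01}, 026 (2018).
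\bibitem{Khalil} M. Khalil, N. Sennett, J. Steinhoff, J. Vines, and A. Buonanno, Phys. Rev. D {\bf 98}, 104010 (2018), arXiv:1809.03109.
\bibitem{Liodis} I. Liodis, G. Hei{\ss}el, R. Mastroianni, J. Grover, and D. Izzo, arXiv:2605.20574.
\bibitem{DEF} T. Damour and G. Esposito-Far\`ese, Class. Quantum Grav. {\bf 9}, 2093 (1992); Phys. Rev. D {\bf 53}, 5541 (1996).
\bibitem{KS} B. Kol and M. Smolkin, Class. Quantum Grav. {\bf 25}, 145011 (2008).
\bibitem{Will} C. M. Will, {\it Theory and Experiment in Gravitational Physics} (Cambridge University Press, 1993).
\bibitem{Scherk} J. Scherk, Phys. Lett. B {\bf 88}, 265 (1979).
\bibitem{Nordtvedt} K. Nordtvedt, Phys. Rev. {\bf 169}, 1017 (1968).
\bibitem{Bertotti} B. Bertotti, L. Iess, and P. Tortora, Nature {\bf 425}, 374 (2003).
\bibitem{Park} R. S. Park et al., Astron. J. {\bf 153}, 121 (2017).
\bibitem{HM} F. Hofmann and J. M\"uller, Class. Quantum Grav. {\bf 35}, 035015 (2018).
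\bibitem{MR2013} J. W. Moffat and S. Rahvar, Mon. Not. R. Astron. Soc. {\bf 436}, 1439 (2013), arXiv:1306.6383.
\bibitem{Hughes} R. J. Hughes, Phys. Rev. D {\bf 41}, 2367 (1990).
\bibitem{Moffat2014} J. W. Moffat, arXiv:1410.2464.
\end{thebibliography}

\end{document}
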